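# A short proof and a faster algorithm for reduced-rank regression in operator norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kacham and Woodruff gave a near input-sparsity time algorithm for minimizing $\|AX-B\|$ in operator norm over matrices $X$ of rank at most $k$. Their proof rests on a long analysis of block Krylov iteration with inexact products. We replace it with one elementary lemma, which turns any good rank-$k$ subspace for $B$ alone into a good subspace inside the column space of $A$. The proof gives the full theorem with a better running time. The dependence on accuracy drops from $\varepsilon^{-3/2}$ to $\varepsilon^{-1/2}$, and no condition number appears.

## 1. Introduction

Let $A\in\mathbb R^{n\times c}$ and $B\in\mathbb R^{n\times d}$. Write $\|\cdot\|$ for the Euclidean and operator norms, and $P$ for the orthogonal projector onto the column space of $A$. Put
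$$\mathrm{OPT}=\min_{\operatorname{rank}X\le k}\|AX-B\|,\qquad R=(I-P)B .$$
Since $AX$ has rank at most $k$ and $(I-P)AX=0$,
$$\mathrm{OPT}\ge\max\{\sigma_{k+1}(B),\|R\|\}.\tag{1}$$

### Previous results

Sou and Rantzer [SR] showed that (1) is an equality and gave an algorithm based on the SVD.

The main theorem of Kacham and Woodruff [KW, §6.1] computes, with probability $4/5$, a $(1+\varepsilon)$-approximate solution in the form stated in Theorem 1 below. It takes time
$$O\!\left(\Big(\frac{\operatorname{nnz}(B)\,k}{\varepsilon}+\frac{(\operatorname{nnz}(A)+c^2)\,k}{\varepsilon^{3/2}}\Big)\operatorname{polylog}\big(\kappa(B),\kappa(PB),d,k,1/\varepsilon\big)+c^\omega\right),$$
where $\kappa=\sigma_1/\sigma_{k+1}$. A second version [KW, §6.2] removes $\kappa(PB)$, at the price of a term $(n+d)k^2/\varepsilon$ and logarithms of $n$. To our knowledge these are the best previous bounds, and no other proof of them has appeared.

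### What is new

We give a short proof of the following theorem, which implies both versions. Let
$$s=\operatorname{nnz}(A)+\operatorname{nnz}(B)+c^2 .$$

**Theorem 1.** *Given $A$, $B$, $k$ and $0<\varepsilon\le1$, a randomized algorithm running in time*
$$O\!\left(\frac{s\,k}{\sqrt\varepsilon}\,\log^3\frac{2d}{\varepsilon}+c^\omega\right)$$
*outputs $X'\in\mathbb R^{c\times k}$, $Z=AX'$ and $X''=Z^\top B$. With probability at least $0.9$, the columns of $Z$ are orthonormal and*
$$\|AX'X''-B\|=\|ZZ^\top B-B\|\le(1+\varepsilon)\,\mathrm{OPT}.$$

The factor $k/\sqrt\varepsilon$ matches that of ordinary spectral low-rank approximation [MM], which is the case $A=B$. This closes the $1/\varepsilon$ gap pointed out in [KW].

The algorithm of [KW] computes a low-rank approximation of $PB(\beta^2I-R^\top R)^{-1/2}$, for $\beta$ slightly above $\mathrm{OPT}$. That matrix can be applied only approximately. Their proof must therefore track errors through the Krylov matrix, bound the condition number of a filtered random block, and analyze perturbed projectors and a perturbed Rayleigh–Ritz step. It also needs the Sou–Rantzer theorem, a two-stage approximation of the inverse square root and, for the second version, a smoothed singular value bound.

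Two observations remove all of these steps.

1. It suffices to compute a low-rank approximation of $B$ itself, for which products are exact. One approximate linear solve then transfers it to the column space of $A$ (Lemma 2).
2. A least-squares iteration run for a fixed number of steps is a fixed matrix. Its error is a single small perturbation of $B$, so there are no errors to propagate.

The remaining ingredients are standard, and we prove them in the form we need.

### Conventions and cited tools

As in [KW], we count exact arithmetic operations. We make no claim about floating-point stability. The constant $\omega$ is any number above the exponent of matrix multiplication, such as the value $2.376$ used in [KW].

After deleting zero rows of $[A\ B]$ and zero columns of $B$, we have $n,d\le s$. We assume $1\le k\le\min\{\operatorname{rank}A,d\}$. A larger $k$ can be lowered to this value without changing $\mathrm{OPT}$, and the rank of $A$ is found in Lemma 3. The notation $x\perp V$ means $V^\top x=0$.

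We cite two tools. They serve only to build the usual least-squares preconditioner, which [KW] also imports.

* **Sparse embeddings** [NN, Theorem 12]. Fix $\gamma>0$. In time $O(n)$ one can sample an $O(c^{1+\gamma})\times n$ matrix $\Phi$ with $O(1)$ nonzeros per column and with $\mathbb E\|\Phi v\|^2=\|v\|^2$ for all $v$. For each fixed $U$ with at most $c$ orthonormal columns, $\|U^\top\Phi^\top\Phi U-I\|\le1/3$ with probability at least $0.99$.
* **Fast elimination** [IMH]. In time $O(c^\omega)$ one can find a maximal independent set of columns of a $c\times c$ matrix, and invert the matrix if it is nonsingular.

## 2. The transfer lemma

In this lemma the matrices are arbitrary. The case to keep in mind is $C=PB$, with $V$ spanning an approximate top right singular subspace of $B$.

**Lemma 2.** *Let $B=C+R$ with $C^\top R=0$, and let $0\le\alpha<\beta$. Suppose that*
$$\|R\|\le\alpha\qquad\text{and}\qquad\|Bx\|\le\alpha\|x\|\ \text{ for all }x\perp V .$$
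*Let $M$ be symmetric and invertible, with $\|M-(\beta^2I-R^\top R)\|\le\beta^2-\alpha^2$. Then*
$$\|B^\top y\|\le\beta\|y\|\quad\text{for all }y\perp CM^{-1}V .$$

*Proof.* Scale so that $\beta=1$. Since $R^\top R=R^\top B$, we can write $M=I-R^\top B+E$ with $\|E\|\le1-\alpha^2$.

Given $y\perp CM^{-1}V$, put $x=M^{-1}C^\top y$. Then $x\perp V$, and the equation $Mx=(B-R)^\top y$ rearranges to
$$B^\top y-x=R^\top(y-Bx)+Ex .$$
By the triangle and Cauchy–Schwarz inequalities,
$$\|B^\top y-x\|^2\le\big(\alpha\|y-Bx\|+(1-\alpha^2)\|x\|\big)^2\le\|y-Bx\|^2+(1-\alpha^2)\|x\|^2 .$$
Expand the two outer expressions. The cross terms $-2y^\top Bx$ cancel, leaving
$$\|B^\top y\|^2\le\|y\|^2+\|Bx\|^2-\alpha^2\|x\|^2\le\|y\|^2.\qquad\blacksquare$$

The conclusion says that projecting $B$ onto the column space of $CM^{-1}V$ leaves error at most $\beta$. The conditioning of $V$ plays no role. Taking $V$ to be the top $k$ right singular vectors of $B$ shows that (1) is an equality, so the Sou–Rantzer formula is a by-product.

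The lemma was suggested by Parrott's completion theorem [P]. For $M=\beta^2I-R^\top R$ it is a subspace form of the central completion of Davis, Kahan and Weinberger [DKW]. Wei and Shen [WS] used such completions to describe exact minimum-rank solutions. Our contribution is the error-tolerant form above and its use in an algorithm.

## 3. Standard ingredients

We prove Theorem 1 with the factor $(1+\varepsilon)^7$. Replacing $\varepsilon$ by $\varepsilon/14$ then gives the stated factor. Set
$$L=101d^3,\qquad m=\lceil\log_2(L^2/\varepsilon)\rceil,\qquad q=\lceil(m+1)/\sqrt\varepsilon\,\rceil .$$

Let $T=T_q$ be the Chebyshev polynomial of degree $q$. Then
$$|T|\le1\ \text{ on }[0,1],\qquad T(\lambda)\ge\max\{\lambda,2^m\}\ \text{ for }\lambda\ge1+\varepsilon.\tag{2}$$
Indeed, $T(\cos\theta)=\cos q\theta$ and $T(\cosh\theta)=\cosh q\theta$. If $\theta\ge0$ and $\cosh\theta\ge1+\varepsilon$, then $e^\theta\ge1+\sqrt\varepsilon\ge2^{\sqrt\varepsilon}$, so $\cosh q\theta\ge e^{q\theta}/2\ge2^m$.

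The next lemma is sketch-and-precondition least squares [RT, CW], viewed as a linear map.

**Lemma 3.** *In time $O(s+c^\omega)$ one can set up an implicit matrix $N\in\mathbb R^{c\times d}$ such that applying $N$ or $N^\top$ to a vector costs $O(sm)$, and with probability at least $0.98$,*
$$\|AN-PB\|\le\varepsilon\|R\|.\tag{3}$$

*Proof.* Let $U$ be an orthonormal basis of the column space of $A$, and sample $\Phi$. By the embedding property and Markov's inequality, with probability at least $0.98$,
$$\|U^\top\Phi^\top\Phi U-I\|\le\tfrac13\qquad\text{and}\qquad\|\Phi R\|_F\le10\|R\|_F\le10\sqrt d\,\|R\| .$$

For a small enough constant $\gamma$, the matrix $A^\top\Phi^\top\Phi A$ can be formed in time $O(s+c^\omega)$. It has the same kernel as $A$. So we can find and delete redundant columns of $A$, setting the corresponding rows of the output to zero. From now on $A$ has full column rank.

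Compute $K=(A^\top\Phi^\top\Phi A)^{-1}$ and define
$$N_0=KA^\top\Phi^\top\Phi B,\qquad N_{j+1}=N_j+KA^\top(B-AN_j),\qquad N=N_m .$$
With $S=I-KA^\top A$ we have $N=S^mN_0+\sum_{j<m}S^jKA^\top B$. This gives the cost of applying $N$ and $N^\top$.

The matrix $J=AKA^\top=U(U^\top\Phi^\top\Phi U)^{-1}U^\top$ satisfies
$$JR=0,\qquad J\Phi^\top\Phi P=P,\qquad\|P-J\|\le\tfrac12,\qquad\|J\Phi^\top\|^2=\|J\|\le\tfrac32 .$$
Hence the errors $F_j=AN_j-PB$ obey $F_0=J\Phi^\top\Phi R$ and $F_{j+1}=(P-J)F_j$. Therefore $\|F_m\|\le2^{-m}\cdot13\sqrt d\,\|R\|\le\varepsilon\|R\|$. $\blacksquare$

We also need the usual property of a random starting block (compare [HMT, MM]). If $g$ is uniform in $[-1,1]^d$ and $v$ is a fixed unit vector, then
$$\Pr\big[\,|v^\top g|\le t\,\big]\le t\sqrt d.\tag{4}$$
To see this, choose $i$ with $|v_i|\ge1/\sqrt d$ and condition on all coordinates of $g$ except $g_i$.

Let $W\in\mathbb R^{d\times k}$ hold the top $k$ right singular vectors of $B$, and let $\Pi=I-WW^\top$. Thus $\|B\Pi\|=\sigma_{k+1}(B)$.

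**Lemma 4.** *Let $G\in\mathbb R^{d\times k}$ have independent entries uniform in $[-1,1]$. With probability at least $0.99$,*
$$\|u\|\le L\|\Pi u\|\quad\text{for all }u\perp G.\tag{5}$$

*Proof.* Let $h_1,\dots,h_k$ be the columns of $H=W^\top G$. For each $i$, choose a unit vector $z_i$ that is orthogonal to all $h_j$ with $j\ne i$ and depends only on those columns. Apply (4) with $v=Wz_i$. By a union bound, with probability at least $0.99$ we have $|z_i^\top h_i|>1/(100d^{3/2})$ for every $i$.

In that case $H^{-1}$ exists and has rows $z_i^\top/(z_i^\top h_i)$, so $\|H^{-1}\|\le100d^2$. If $u\perp G$, then $H^\top W^\top u=-G^\top\Pi u$. Since $\|G\|\le d$, we get $\|W^\top u\|\le100d^3\|\Pi u\|$, and (5) follows. $\blacksquare$

## 4. The solution for a given error level

Draw $N$ and $G$ once, and assume from now on that (3) and (5) hold. Put
$$F=AN-PB,\qquad\widetilde R=B-AN=R-F,\qquad\nu=(1+\varepsilon)\,\mathrm{OPT}.$$
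By (1) and (3),
$$\sigma_{k+1}(B),\ \|R\|,\ \|\widetilde R\|\le\nu,\qquad\|F\|\le\varepsilon\nu.\tag{6}$$

Let $b=(1+3\varepsilon)^2$, and let $p$ be the classical Chebyshev polynomial approximation to $1/(b-\lambda)$:
$$p(\lambda)=\frac{1-T(\lambda)/T(b)}{b-\lambda}.$$
For a trial level $\tau>0$, the algorithm computes the $c\times k$ matrix
$$\boxed{\,Y_\tau=N\;p\big(\widetilde R^\top\widetilde R/\tau^2\big)\;T\big(B^\top B/\tau^2\big)\;G\,}$$

**Proposition 5.** *If $\tau\ge\nu$, then $\|B^\top y\|\le(1+4\varepsilon)\tau\|y\|$ for all $y\perp AY_\tau$.*

*Proof.* Divide $B$ and $N$ by $\tau$, so that $\tau=1$. We check the hypotheses of Lemma 2.

*The subspace.* Let $V=T(B^\top B)G$ and $x\perp V$. Then $u=T(B^\top B)x$ satisfies $u\perp G$. On the range of $\Pi$, the eigenvalues of $B^\top B$ lie in $[0,1]$. So $\|\Pi u\|\le\|x\|$, and (5) gives $\|u\|\le L\|x\|$.

By (2), $\lambda\le1+\varepsilon+2^{-m}T(\lambda)^2$ for every $\lambda\ge0$. Applying this to the eigenvalues of $B^\top B$ gives
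$$\|Bx\|^2\le(1+\varepsilon)\|x\|^2+2^{-m}\|u\|^2\le(1+2\varepsilon)\|x\|^2 .$$
Hence $\|(B+F)x\|\le(1+2\varepsilon)\|x\|$ for all $x\perp V$.

*The solve.* For $\lambda\in[0,1]$, (2) gives $p(\lambda)>0$ and
$$\Big|\frac1{p(\lambda)}-(b-\lambda)\Big|=\frac{(b-\lambda)\,|T(\lambda)|}{T(b)-T(\lambda)}\le\frac{16}{2^m-1}\le\varepsilon .$$
The columns of $F$ lie in the column space of $A$, so $\widetilde R^\top\widetilde R=R^\top R+F^\top F$. Thus $M=p(\widetilde R^\top\widetilde R)^{-1}$ satisfies
$$\|M-(bI-R^\top R)\|\le\varepsilon+\varepsilon^2\le(1+3\varepsilon)^2-(1+2\varepsilon)^2 .$$

*The transfer.* Apply Lemma 2 to the decomposition $B+F=AN+R$, with $\alpha=1+2\varepsilon$ and $\beta=1+3\varepsilon$. Since $ANM^{-1}V=AY_\tau$, it gives $\|(B+F)^\top y\|\le(1+3\varepsilon)\|y\|$ for all $y\perp AY_\tau$. The claim follows from $\|F\|\le\varepsilon$. $\blacksquare$

**Output.** Any $Y\in\mathbb R^{c\times k}$ yields a solution as follows. Run Gram–Schmidt in the inner product $u^\top A^\top Av$, first on the columns of $Y$ and then on $e_1,\dots,e_k$. Skip dependent vectors, and stop when $k$ vectors have been found. They form $X'$.

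The matrix $Z=AX'$ has orthonormal columns, and their span contains the columns of $AY$. Call $D=B-ZZ^\top B$ the *residual of $Y$*. By Proposition 5,
$$\tau\ge\nu\quad\Longrightarrow\quad\text{the residual of }Y_\tau\text{ has norm at most }(1+4\varepsilon)\tau.\tag{7}$$

**Cost.** We apply $T$ through the recurrence $T_{j+1}=2\lambda T_j-T_{j-1}$. Also $p=p_q/T(b)$, where the polynomials $p_j=(T_j(b)-T_j(\lambda))/(b-\lambda)$ satisfy
$$p_0=0,\qquad p_1=1,\qquad p_{j+1}=2\lambda p_j-p_{j-1}+2T_j(b).$$
Evaluating $Y_\tau$ from right to left therefore takes $O(kq)$ matrix–vector products, each of cost $O(sm)$.

Gram–Schmidt handles at most $2k$ vectors, each at cost $O(s+ck)=O(s)$. Forming $Z$ and $X''$ costs $O(sk)$. So one level $\tau$ costs $O(skqm)$.

This already proves the theorem of [KW] under their standing assumption that $\mathrm{OPT}$ is known to within a factor $1+O(\varepsilon)$. We now remove that assumption by bisection.

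## 5. Finding the level

**A starting solution.** Let $D$ be the residual of $Y=NG$, and let $y\perp ANG$ be a unit vector. Then $u=(AN)^\top y=B^\top y-\widetilde R^\top y$ satisfies $u\perp G$, and $\|\Pi u\|\le2\nu$ by (6). By (5), $\|B^\top y\|\le2L\nu+\nu$. Hence $\|D\|\le3L\nu$.

Compute $h_0=\|D\|_F=(\|B\|_F^2-\|Z^\top B\|_F^2)^{1/2}$. It satisfies
$$\|D\|\le h_0\le3L\sqrt d\,\nu\le L^2\nu .$$
If $h_0=0$, we return this solution.

**A norm test.** Given a residual $D$ and $\rho>0$, draw a fresh $g$ uniform in $[-1,1]^d$. *Accept* if
$$\|T(D^\top D/\rho^2)\,g\|\le\sqrt d .$$
If $\|D\|\le\rho$, the test always accepts, by (2). If $\|D\|>(1+\varepsilon)\rho$, acceptance forces $|v^\top g|\le2^{-m}\sqrt d$ for a top right singular vector $v$ of $D$. By (4), such a *false acceptance* has probability at most $d\,2^{-m}$. Applying $Z$ in the factored form $AX'$, the test costs $O(sq)$.

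**Bisection.** Store the starting solution and set $[\ell,h]=[0,h_0]$. Repeat the following $m$ times.

1. Put $\tau=(\ell+h)/2$, and test the residual of $Y_\tau$ with $\rho=(1+4\varepsilon)\tau$.
2. If the test accepts, store this solution and set $h=\tau$. Otherwise set $\ell=\tau$.

Return the last stored solution.

**Proof of Theorem 1.** The probability of any false acceptance is at most $md\,2^{-m}\le d\,2^{-m/2}\le d/L<0.01$. Together with Lemmas 3 and 4, the total failure probability is at most $0.04$.

Suppose no failure occurs. Then the stored solution always has error at most $(1+\varepsilon)(1+4\varepsilon)h$. By (7), a rejection implies $\tau<\nu$, so $\ell\le\nu$ throughout. At the end $h-\ell=2^{-m}h_0\le\varepsilon\nu$, so $h\le(1+\varepsilon)\nu$. The returned solution therefore has error at most
$$(1+\varepsilon)^3(1+4\varepsilon)\,\mathrm{OPT}\le(1+\varepsilon)^7\,\mathrm{OPT}.$$

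The setup costs $O(s+c^\omega)$. The starting solution and each of the $m$ rounds cost $O(skqm)$. Since $q=O(m/\sqrt\varepsilon)$ and $m=O(\log(2d/\varepsilon))$, the total time is $O(sk\,\varepsilon^{-1/2}\log^3(2d/\varepsilon)+c^\omega)$. $\blacksquare$
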